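\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[lemma]{Construction}

\begin{document}
\title[Real surfaces with a growing number of nodes]{Enumeration of real
multi-nodal surfaces when the number of nodes grows with the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_\delta(d)$ be the largest number of real surfaces of degree $d$ in $\PP^3$
with $\delta$ independent real nodes that pass through $\binom{d+3}{3}-1-\delta$
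generic real points. For fixed $\delta$, Markwig, Markwig, Shaw and Shustin proved
$R_\delta(d)\ge(\frac32d^3)^\delta/\delta!+O(d^{3\delta-1})$. We prove
$R_\delta(d)\ge\bigl(4(d-10\lceil\delta^{1/3}\rceil)^3\bigr)^\delta/\delta!$ for all
$\delta$ and all $d>10\lceil\delta^{1/3}\rceil$. We deduce that
$R_\delta(d)=((4+o(1))d^3)^\delta/\delta!$ if and only if $\delta=o(d^3)$.

For $\delta=o(d^{3/4})$, the proportion of real surfaces among the complex ones can
tend to $1$, or to any other number in $[0,1]$. For all $\delta\le\binom d3$, which
is asymptotically the whole range of the problem, $R_\delta(d)$ is at least a fixed
power of the complex count.

The main bound and the result on proportions extend to every smooth real projective
threefold with a real point.
\end{abstract}
\maketitle

\section{Introduction}

A surface of degree $d$ in $\PP^3$ is called \emph{regular $\delta$-nodal} if its
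singular locus consists of $\delta$ nodes which impose independent conditions on
forms of degree $d$. Independence is automatic for $\delta<4(d-4)$ \cite{DPW,ST}. For
every $\delta$, these surfaces form a smooth, possibly empty, family of dimension
$n=\binom{d+3}{3}-1-\delta$. As in \cite{MMSS}, this leads to two problems.
\begin{enumerate}
\item[(C)] Find the number $N_{\delta,\C}(d)$ of such surfaces through $n$ generic
points.
\item[(R)] Find how large the number $N_{\delta,\R}(d,\bw)$ of real surfaces among
them can be, when the points form a generic real configuration $\bw$.
\end{enumerate}
We write $R_\delta(d)$ for the maximum over $\bw$ of the number of these real
surfaces all of whose nodes are real.

For fixed $\delta$, one has
$N_{\delta,\C}(d)=(4(d-1)^3)^\delta/\delta!+O(d^{3\delta-3})$. Extending the case
$\delta=1$ treated in \cite{MMS}, Markwig, Markwig, Shaw and Shustin
\cite[Theorem 1.1]{MMSS} showed that, for fixed $\delta$ and $d\gg\delta$,
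\begin{equation}\label{eq-old}
R_\delta(d)\ge\frac1{\delta!}\Bigl(\frac32d^3\Bigr)^\delta+O(d^{3\delta-1}).
\end{equation}
Sinichkin \cite{Sin} found real counts of the same order as the complex count in all
dimensions, also for fixed $\delta$. For plane curves with a fixed number of nodes,
Bertrand showed that the real count can be asymptotic to the complex one (see
\cite[Section 4]{MMSS}).

Problems (C) and (R) make sense far beyond this range. By Shustin and Westenberger
\cite{SW}, regular nodal surfaces exist for $\delta$ up to $(\frac16-o(1))d^3$; see
also \cite{CG}. Our main result removes the assumption that $\delta$ is fixed from
\eqref{eq-old}, and has the optimal constant.

\begin{theorem}\label{thm-main}
For all $\delta\ge1$ and $d>10\lceil\delta^{1/3}\rceil$,
\[
\frac1{\delta!}\Bigl(4\bigl(d-10\lceil\delta^{1/3}\rceil\bigr)^3\Bigr)^\delta
\le R_\delta(d)\le N_{\delta,\C}(d)\le\binom{4(d-1)^3}{\delta}.
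\]
\end{theorem}

For fixed $\delta$, this replaces $\frac32$ by $4$ in \eqref{eq-old}, with the same
error term. It also identifies the exact range in which $4$ is the right constant.

\begin{corollary}\label{cor-main}
Let $d\to\infty$, and let $\delta=\delta(d)$ satisfy $1\le\delta<\binom{d+3}3$.
\begin{enumerate}
\item We have $R_\delta(d)=((4+o(1))d^3)^\delta/\delta!$ if and only if
$\delta=o(d^3)$. The same is true for $N_{\delta,\C}(d)$.
\item If $\delta=o(d^{3/4})$, then $R_\delta(d)/N_{\delta,\C}(d)\to1$.
\end{enumerate}
\end{corollary}

A second construction reaches $\delta=\binom d3$, which is within $O(d^2)$ of the
dimension of the complete linear system. Together, the two give the following.

\begin{theorem}\label{thm-whole}
For all $d\ge3$ and $1\le\delta\le\binom d3$,
\[
R_\delta(d)\ge\frac{(4d^3)^\delta}{\delta!}\exp\Bigl(-560\,\frac{\delta^{4/3}}d\Bigr)
\qquad\text{and}\qquad
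R_\delta(d)\ge\max\bigl\{2^\delta,\,N_{\delta,\C}(d)^{1/20}\bigr\}.
\]
\end{theorem}

We prove Theorem \ref{thm-main} for every smooth real projective threefold with a
real point (Theorem \ref{thm-threefold}). For multidegrees growing in fixed
proportion, this replaces the constants $\frac{11}2$ and $10$ found in \cite{MMSS}
for $\PP^1\times\PP^2$ and $(\PP^1)^3$ by the complex values $12$ and $24$. We also
show that, for $\delta=o(d^{3/4})$, the ratios
$N_{\delta,\R}(d,\bw)/N_{\delta,\C}(d)$ become dense in $[0,1]$ (Theorem
\ref{thm-ratio}). We do not decide whether $R_\delta(d)=N_{\delta,\C}(d)$ holds
exactly, nor whether the exponent $\frac34$ can be raised.

The proof of Theorem \ref{thm-main} is a patchworking argument in the sense of Viro
\cite{Vi}. Floors go back to Brugall\'e and Mikhalkin \cite{BM}, and the idea of
putting the nodes of a surface into pairwise non-adjacent floors comes from
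\cite{MMSS}. Two further ingredients are needed. First, we put the point conditions
on a complete intersection curve $G_0=G_1=0$, so that the surfaces through them are
$g_0(z)G_0+g_1(z)G_1=0$. The floors can then be chosen freely, and a periodic choice
makes all the local contributions real. Second, we degenerate to a long thin Newton
simplex, as in the theory of Okounkov bodies \cite{LM}. This raises the number of
floors from $d$ to about $\delta^{2/3}d$.

Section \ref{sec-prelim} contains the upper bound and reduces lower bounds to the
construction of suitable linear systems. Section \ref{sec-planes} treats surfaces
close to a union of planes. Section \ref{sec-local} solves the local problem for one
node, and Section \ref{sec-floors} combines $\delta$ such solutions. The theorems are
proved in Section \ref{sec-asympt}.

\section{Preliminaries on point conditions}\label{sec-prelim}

Let $X$ be a smooth, geometrically connected, real projective threefold with
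$X(\R)\ne\emptyset$, and let $L$ be a very ample real line bundle. Put
$W_d=H^0(X_\C,L^{\otimes d})$, and let $d\ge2$ and $n=\dim W_d-1-\delta$. Regular
$\delta$-nodal surfaces in $\PP(W_d)$, and the numbers $N^X_{\delta,\C}(d)$,
$N^X_{\delta,\R}(d,\bw)$ and $R^X_\delta(d)$, are defined as for $\PP^3$. We often use
that a non-empty open set of real points of a smooth irreducible variety is Zariski
dense.

The singular surfaces form a hypersurface in $\PP(W_d)$, with reduced equation
$\Delta=0$. Its degree $D$ is the third Chern number of the bundle of $1$-jets of
$L^{\otimes d}$ \cite{Ka}. Thus
\begin{equation}\label{eq-D}
D=4L^3d^3+O(d^2),\qquad\text{and}\quad D=4(d-1)^3\ \text{ for }\PP^3.
\end{equation}
Let $\Sigma_\delta$ be the family of regular $\delta$-nodal surfaces, and let
$[f]\in\Sigma_\delta$. An equation close to $f$ has one critical point near each node.
The critical values $y_1,\dots,y_\delta$ are part of a local coordinate system on
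$\PP(W_d)$, since their differentials are the evaluations at the nodes. Locally,
$\Delta$ is a unit times $y_1\cdots y_\delta$, and
$\Sigma_\delta=\{y_1=\dots=y_\delta=0\}$. The tangent space of $\Sigma_\delta$ consists
of the sections vanishing at the nodes, modulo $f$.

\begin{lemma}\label{lem-generic}
If $Z\subset\PP(W_d)$ is constructible and $\dim Z<n$, then no member of $Z$ passes
through $n$ generic points. Moreover, $N^X_{\delta,\C}(d)=\deg\overline\Sigma_\delta$.
\end{lemma}

\begin{proof}
The pairs $(S,\bw)$ with $S\in Z$ and $\bw\in S^n$ form a set of dimension less than
$3n$. This proves the first claim, which applies in particular to
$\overline\Sigma_\delta\setminus\Sigma_\delta$. A surface $S\in\Sigma_\delta$ is
connected and normal, hence irreducible. So $n$ generic points of $S$ impose
independent conditions on $T_S\Sigma_\delta$. Hence the pairs $(S,\bw)$ for which the
point conditions are not transversal to $\Sigma_\delta$ at $S$ also form a set of
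dimension less than $3n$.
\end{proof}

\begin{lemma}\label{lem-upper}
We have $N^X_{\delta,\C}(d)\le\binom D\delta$.
\end{lemma}

\begin{proof}
We may assume $\Sigma_\delta\neq\emptyset$. The form $\Delta$ has multiplicity exactly
$j$ at each point of $\Sigma_j$. So, for generic $v\in W_d$, the derivative
$\partial_v^{\delta-1}\Delta$ vanishes on $\Sigma_\delta$ but on no component of
$\Sigma_{\delta-1}$. Along $\Sigma_\delta$, the variety $\overline\Sigma_{\delta-1}$ has
the $\delta$ branches $\{y_j=0\text{ for all }j\ne i\}$. B\'ezout's theorem gives
$\delta\deg\overline\Sigma_\delta\le(D-\delta+1)\deg\overline\Sigma_{\delta-1}$, and
$\deg\overline\Sigma_0=1$.
\end{proof}

By a \emph{real space} we mean a complex vector space spanned by finitely many real
sections of $L^{\otimes d}$, or by finitely many real holomorphic functions on a
conjugation-invariant domain in $\C^3$. Such spaces \emph{converge} if suitable real
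bases converge locally uniformly to a basis of the limit. We write $W(\bw)$ for the
subspace of $W$ vanishing on a set $\bw$.

\begin{definition}\label{def-solution}
A \emph{solution} of a real space $V$ of dimension $\delta+1$ is a point
$[f]\in\PP(V)$ together with a set of $\delta$ nodes $p_1,\dots,p_\delta$ of $\{f=0\}$
which impose independent conditions on $V$. Further singular points are allowed. The
solution is \emph{totally real} if all $p_i$ are real, and \emph{imaginary} if the set
$\{p_1,\dots,p_\delta\}$ is not conjugation-invariant. We say that $V$ \emph{realizes}
$(N^+,N^-)$ if it has at least $N^+$ totally real and at least $N^-$ imaginary
solutions.
\end{definition}

The nodes determine $[f]$, so $[f]$ is real for a totally real solution. Up to the
order of the points, the solutions are the nondegenerate zeros, with distinct $p_i$,
of the system
\begin{equation}\label{eq-system}
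f(p_i)=0,\quad df(p_i)=0\qquad(i=1,\dots,\delta).
\end{equation}
Indeed, its Jacobian is block triangular, the blocks being the evaluation matrix and
the Hessians. By the implicit function theorem, realizing $(N^+,N^-)$ is an open
condition on $V$.

\begin{definition}\label{def-admissible}
A subspace $V$ of codimension $k$ in a real space $W$ is \emph{admissible} if it is a
limit of subspaces $W(\bw)$ of codimension $k$, where $\bw$ consists of $k$ real points.
\end{definition}

\begin{lemma}\label{lem-admissible}
\begin{enumerate}
\item If $W^\eps\to W^0$ and $V$ is admissible in $W^0$, then $V$ is a limit of
admissible subspaces of the $W^\eps$.
\item If $V$ is admissible in $V'$ and $V'$ is admissible in $W$, then $V$ is
admissible in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bw$ imposes independent conditions on $W^0$, then it does so on $W^\eps$ for
small $\eps$, and $W^\eps(\bw)\to W^0(\bw)$. This gives (1). For (2), apply the same
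observation to spaces $W(\bw^\eps)$ converging to $V'$.
\end{proof}

\begin{proposition}\label{prop-transfer}
Let $V$ have dimension $\delta+1$, and assume one of the following.
\begin{enumerate}
\item $V$ is admissible in $W_d$ and realizes $(N^+,N^-)$ by solutions whose nodes
impose independent conditions on $W_{d-1}$.
\item $V$ is admissible in $W_{d-1}$ and realizes $(N^+,N^-)$.
\end{enumerate}
Then there is a generic configuration $\bw$ of $n$ real points such that, among the
members of $\Sigma_\delta\subset\PP(W_d)$ through $\bw$, at least $N^+$ are real with
real nodes and at least $N^-$ are not real.
\end{proposition}

\begin{proof}
(1) By openness we may assume $V=W_d(\bw)$ with $\bw$ real and generic. It suffices to
show that the given solutions then have no further singular points.

Let $Y$ be the variety of all $([f],p_1,\dots,p_\delta)$ such that the $p_i$ are nodes
of $f\in W_d$ and impose independent conditions on $W_{d-1}$. It is smooth of
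dimension $n$, and its tangent space maps onto $W_d(p_1,\dots,p_\delta)/\C f$. Suppose
that the generic member of some component has a further singular point $q$. On a
small open set we can choose $q$ holomorphically. Differentiating $f(q)=0$ and using
$df(q)=0$, we see that all of $W_d(p_1,\dots,p_\delta)$ vanishes at $q$.

Now take $\ell\in W_1$ vanishing at $q$ and at no $p_i$, and $g\in W_d$ with
$g(q)\ne0$. Some element of $\ell W_{d-1}$ agrees with $g$ at all $p_i$. The difference
vanishes at the $p_i$ but not at $q$, a contradiction. Hence the members of $Y$ with
further singular points form a set of dimension less than $n$, and Lemma
\ref{lem-generic} applies.

(2) Choose a real $\ell\in W_1$ whose zero set is smooth, has a real point and avoids
the nodes of the given solutions. The real points of this surface are Zariski dense in
it, so $\ell W_{d-1}$ is admissible in $W_d$. The space $\ell V$ is admissible in
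$\ell W_{d-1}$, since point conditions can be moved off $\{\ell=0\}$. Now apply (1) to
$\ell V$.
\end{proof}

\section{Enumeration of real surfaces with many nodes: a special construction}
\label{sec-planes}

Here $X=\PP^3$. Like Kharlamov's pencil of plane curves \cite[Lemma 2.1]{MMSS}, the
construction starts from a real hyperplane arrangement.

\begin{proposition}\label{prop-planes}
For $d\ge3$ and $1\le\delta\le\binom d3$,
\[
R_\delta(d)\ge2^\delta\max\Bigl\{1,\ d^{-3d}\binom{\binom d3}{\delta}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $H_j=\{\ell_j=0\}$, $j=1,\dots,d$, be real affine planes in general position, and
put $P=\ell_1\cdots\ell_d$. For a triple $I$ of indices, let $v_I$ be the common point
of the three planes, and put $P_I=\prod_{j\notin I}\ell_j$. Then $P_I$ vanishes at all
these vertices except $v_I$. So the vertices impose independent conditions on
polynomials of degree at most $d-3$.

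Let $S$ be a set of $\delta$ vertices. Call a configuration $\bw$ of $n$ points of
$\bigcup H_j$ \emph{adapted} to $S$ if $W_d(\bw\cup S)=\C P$. Such a configuration can
be chosen point by point, because $\dim W_d(S)=n+1$ and only multiples of $P$ vanish on
all the planes. Being adapted to $S$ is a Zariski open condition on each product
$H_1^{n_1}\times\dots\times H_d^{n_d}$ with $\sum n_j=n$. There are at most
$(n+1)^d\le d^{3d}$ such products. Hence a generic real point $\bw$ of one of them is
adapted to at least the fraction $d^{-3d}$ of all sets $S$, and so to at least one.

The points of $\bw$ are smooth points of $\{P=0\}$. We can therefore move them
analytically to real points $\bw(t)$ on the surface defined by
$F_t=P+t\sum_jP/\ell_j$. The space $V=W_d(\bw(t))$ has a real basis
$F_t,g_1(t),\dots,g_\delta(t)$, analytic in $t$, which at $t=0$ is a basis
$P,g_1,\dots,g_\delta$ of $W_d(\bw)$. Put $F=F_t+t^3\sum_iu_ig_i(t)$.

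Near $v_I$, take the three functions $\ell_j/t$, $j\in I$, as coordinates $x,y,z$. Then
\[
\frac F{t^3P_I}=xyz+xy+yz+zx+\sum_iu_i\frac{g_i(v_I)}{P_I(v_I)}+O(t).
\]
The cubic $xyz+xy+yz+zx$ has the nondegenerate critical points $(0,0,0)$ and
$(-2,-2,-2)$. If $\bw$ is adapted to $S$, the matrix $(g_i(v_I))_{i,\,v_I\in S}$ is
invertible. Thus each choice of one critical point for every $v_I\in S$ gives a real
nondegenerate zero of the rescaled system \eqref{eq-system} at $t=0$.

For small $t\ne0$, we obtain $2^\delta$ totally real solutions of $V$ for each such $S$,
all of them different. Their nodes are close to $S$, so Proposition
\ref{prop-transfer}(1) applies.
\end{proof}

\section{Local models for a node}\label{sec-local}

Fix a sign $\tau=\pm1$. The sign $+1$ will produce real nodes. The sign $-1$ will
produce non-real nodes, and is needed only for Theorem \ref{thm-ratio}. Put $\kappa=0$
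if $\tau=1$ and $\kappa=14$ if $\tau=-1$, and define
\begin{align*}
C_0(\xi,\eta)&=\xi\eta+\tfrac72(\xi+\eta)+12+\kappa,\\
C_1(\xi,\eta)&=\xi\eta+4(\xi+\eta)+12+\kappa,\\
C_2(\xi,\eta)&=\xi\eta+\tfrac92(\xi+\eta)+8+\kappa.
\end{align*}
Indices are read modulo $3$. These polynomials form a basis of
$U=\langle1,\xi+\eta,\xi\eta\rangle$.

Put $Q_\mu=(\xi-\mu)(\eta-\mu)$. By symmetry, an element of $U$ which vanishes on the
line $\eta=\mu$ is a multiple of $Q_\mu$. Likewise, a non-zero element of $U$ whose zero
set in $\C^2$ is singular is a multiple of some $Q_\mu$. Comparing coefficients, we
find $Q_\mu=\sum_j\omega_j(\mu)C_j$ with
\[
4\omega_0=60+\kappa-(\mu-4)^2,\quad 2\omega_1=(\mu-2)^2-30-\kappa,\quad
4\omega_2=12+\kappa-\mu^2.
\]
The restrictions $c_j(\mu)=C_j(\mu,\mu)$ are
\[
c_0=(\mu+3)(\mu+4)+\kappa,\quad c_1=(\mu+2)(\mu+6)+\kappa,\quad
c_2=(\mu+1)(\mu+8)+\kappa.
\]
These formulas have three consequences.
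\begin{enumerate}
\item[(a)] The six roots of $\omega_0,\omega_1,\omega_2$ are distinct, real and
irrational.
\item[(b)] Each $c_j$ has two simple roots. They are negative integers if $\tau=1$,
and non-real if $\tau=-1$.
\item[(c)] At each root of an $\omega_j$, the values of $c_0,c_1,c_2$ are non-zero and
have the same sign. Indeed, for $\tau=1$ these roots lie in $(-4,-3)\cup(0,\infty)$, and
for $\tau=-1$ the $c_j$ are positive on $\R$.
\end{enumerate}

Fix $l\in\Z$ and integers $a,b\ge1$, and put
\[
\Phi(\xi,\eta,\zeta,\lambda)=C_{l+1}(\xi,\eta)+\lambda C_l(\xi,\eta)+\zeta C_{l+2}(\xi,\eta).
\]
For a \emph{shape} $(\alpha,\beta,\gamma)\in\{0,1\}^2\times\{-1,0,1\}$, substitute
\begin{equation}\label{eq-subst}
\begin{gathered}
\xi=\begin{cases}a+t(x+\tau/x),&\alpha=0,\\ a+x/(1+x),&\alpha=1,\end{cases}\qquad
\eta=\begin{cases}b+t(y+\tau/y),&\beta=0,\\ b+y/(1+y),&\beta=1,\end{cases}\\
\zeta=t^{1+\gamma}z^{-1}-\tau t^{1-\gamma}\lambda z.
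\end{gathered}
\end{equation}
Here $x,y,z,\lambda\in\C^*$, with $x\ne-1$ if $\alpha=1$ and $y\ne-1$ if $\beta=1$.

We call $\xi$, $\eta$ or $\zeta$ \emph{frozen} if the corresponding entry of the shape
is $0$, and \emph{free} otherwise. At $t=0$, the frozen variables equal $a$, $b$ and
$0$, respectively. The free ones can replace $x,y,z$ as coordinates, with ranges
$\C\setminus\{a,a+1\}$, $\C\setminus\{b,b+1\}$ and $\C^*$.

Consider a function $G=\Phi+O(t^2)$ of $(x,y,z,\lambda,t)$. Here and below, $O(t^2)$
means $t^2$ times a function which is holomorphic near $t=0$. In the equations
$G=G_x=G_y=G_z=0$, divide those derivatives which belong to frozen variables by $t$,
and then set $t=0$. The resulting \emph{limit system} does not depend on the error
term, and has two parts:
\begin{enumerate}
\item[(I)] $\Phi$ and its derivatives with respect to the free variables vanish;
\item[(II)] $\Phi_\xi\cdot(1-\tau x^{-2})=0$ if $\xi$ is frozen,
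$\Phi_\eta\cdot(1-\tau y^{-2})=0$ if $\eta$ is frozen, and
$\Phi_\zeta\cdot(z^{-2}+\tau\lambda)=0$ if $\zeta$ is frozen.
\end{enumerate}

\begin{definition}
A \emph{limit node} for $(\tau,l,a,b)$ is a shape together with a nondegenerate zero
$(x,y,z,\lambda)$ of its limit system.
\end{definition}

\begin{proposition}\label{prop-24}
For every $(\tau,l,a,b)$ there are $24$ limit nodes with the following property. If
$\tau=1$, all of them are real. If $\tau=-1$, the point $(x,y,z)$ is non-real for each
of them.
\end{proposition}

\begin{proof}
Part (I) involves only $\lambda$ and the free variables. A zero of (I) is nondegenerate
if $\Phi_\lambda\ne0$ and the Hessian of $\Phi$ in the free variables is invertible.
Suppose moreover that $k$ variables are frozen, and that the derivatives of $\Phi$ with
respect to them are non-zero. Then (II) gives $2^k$ limit nodes, determined by the
relevant equations among
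\begin{equation}\label{eq-squares}
x^2=\tau,\qquad y^2=\tau,\qquad z^2=-\tau/\lambda.
\end{equation}
If $\zeta$ is free, the condition $\Phi_\lambda=C_l\ne0$ is automatic. Otherwise
$\Phi=\Phi_\zeta=0$ would give a common zero of $C_0,C_1,C_2$, whereas $1\in U$.

We go through the shapes, viewing $\Phi$ as an element of $U$ that depends on
$(\zeta,\lambda)$.

(1) \emph{Shape $(0,0,0)$.} Here $\lambda=-C_{l+1}(a,b)/C_l(a,b)<0$, and
$\Phi_\lambda,\Phi_\zeta>0$. If $\Phi_\xi=0$, then $\Phi$ vanishes on the line $\eta=b$
and is a multiple of $Q_b$. As $\zeta=0$, this forces $\omega_{l+2}(b)=0$, contrary to
(a). Likewise $\Phi_\eta\ne0$. We obtain $8$ limit nodes.

(2) \emph{Shape $(1,1,0)$.} Part (I) is solved by $\Phi=Q_\mu/\omega_{l+1}(\mu)$ and
$\xi=\eta=\mu$, where $\mu$ is either root of $\omega_{l+2}$. The Hessian is
invertible, and $\mu$ is real and irrational by (a). By (c),
$\Phi_\lambda=c_l(\mu)\neq0$, $\Phi_\zeta=c_{l+2}(\mu)\ne0$ and
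$\lambda=-c_{l+1}(\mu)/c_l(\mu)<0$. We obtain $4$ limit nodes.

(3) \emph{Shapes $(1,0,\pm1)$ and $(0,1,\pm1)$.} By symmetry, assume that $\eta$ is
frozen. The equations $\Phi=\Phi_\xi=0$ say that $\Phi=Q_b/\omega_{l+1}(b)$. By (a),
this determines real non-zero values of $\lambda$ and $\zeta$. The equation
$\Phi_\zeta=C_{l+2}(\xi,b)=0$ determines a real $\xi<0$. The Hessian in $(\xi,\zeta)$
has zero diagonal and off-diagonal entry $\partial_\xi C_{l+2}(\xi,b)>0$. Finally,
$\Phi_\eta=(\xi-b)/\omega_{l+1}(b)\ne0$. Each of the four shapes gives $2$ limit nodes.

(4) \emph{Shapes $(1,1,\pm1)$.} Part (I) is solved by $\Phi=Q_\mu/\omega_{l+1}(\mu)$ and
$\xi=\eta=\mu$, where $\mu$ is either root of $c_{l+2}$. By (a) and (b), no $\omega_j$
vanishes at $\mu$, and all variables lie in their ranges. The Hessian has zero
diagonal, and its off-diagonal entries are $1/\omega_{l+1}(\mu)$,
$\frac12c_{l+2}'(\mu)$ and $\frac12c_{l+2}'(\mu)$. So it is invertible. Each of the two
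shapes gives $2$ limit nodes.

The total is $8+4+8+4=24$. The claims on reality follow from \eqref{eq-squares} in
cases (1)--(3), and from (b) in case (4).
\end{proof}

For each $(\tau,l,a,b)$, we fix a numbering of these limit nodes by $1,\dots,24$.

\section{Floor decomposed multi-nodal surfaces}\label{sec-floors}

Fix integers $s\ge\delta\ge1$, $m\ge8$ and $0\le h\le m$. For Theorem \ref{thm-main},
only $h=m$ is needed. Give $x$ and $y$ weight $s$, and give $z$ weight $1$. Let $\cP_e$
be the space of polynomials of weighted degree at most $e$.

\subsection{The linear system}

\begin{construction}\label{const}
For $1\le l<2ms$, put $m_l=m-1-\lfloor l/(2s)\rfloor$. Let $\tau_l=1$ if $l<2sh$, and
$\tau_l=-1$ otherwise. Let $\chi_l=-\tau_l$ if $4\mid l$, and $\chi_l=1$ otherwise. For
$t>0$, define
\[
A_l=\sum_{\substack{a,b\ge0\\ a+b\le m_l}}
(-\tau_l)^{\lfloor a/2\rfloor+\lfloor b/2\rfloor}\,C_l(a,b)\,t^{a^2+b^2}x^ay^b,
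\]
where $C_l$ is taken for the sign $\tau_l$. Finally, put
\[
F_j=\sum_{\substack{1\le l<2ms\\ l\equiv j\bmod 2}}\chi_l\,t^{\binom l2}A_l\,z^{(l+j)/2},
\qquad V=\langle F_0,\dots,F_\delta\rangle.
\]
\end{construction}

We have $F_{j+2}=zF_j$. Both $F_0$ and $F_1$ are divisible by $z$, and both lie in
$\cP_{ms}$ because $sm_l+(l+1)/2\le ms$. Their coefficients of $z$ are non-zero
multiples of $A_2$ and $A_1$, which are not proportional. So $F_1/F_0$ is not a
function of $z$ alone, and $\dim V=\delta+1$.

\begin{proposition}\label{prop-curve}
The space $V$ is admissible in $\cP_e$, where $e=ms+\lfloor\delta/2\rfloor$.
\end{proposition}

\begin{proof}
Put $e_0=ms$ and $e_1=e-\lfloor(\delta-1)/2\rfloor\in\{ms,ms+1\}$. For small real
$\eps\ne0$, the surfaces $F_0+\eps x=0$ and $F_1+\eps y=0$ meet transversally at the
origin. Choose a generic real pair $(G_0,G_1)\in\cP_{e_0}\times\cP_{e_1}$ close to
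$(F_0+\eps x,F_1+\eps y)$.

Both spaces contain $1,x,y,z$. By Bertini's theorem, the scheme
$B=\{G_0=G_1=0\}\subset\C^3$ is a smooth irreducible curve. It has a real point near
the origin. The top weighted homogeneous parts of $G_0$ and $G_1$ are coprime, since
this is a Zariski open condition which holds for $x^m$ and $y^mz^{e_1-e_0}$.

Let $f\in\cP_e$ vanish on $B(\R)$. Then $f$ vanishes on $B$, so $f=g_0G_0+g_1G_1$.
Choose this representation with $\max_j\deg(g_jG_j)$ minimal. If the maximum exceeded
$e$, the top parts would cancel. By coprimality we could then lower it by subtracting
a multiple of $(G_1,-G_0)$ from $(g_0,g_1)$. Hence $\deg g_j\le e-e_j<s$, and $g_0,g_1$
are polynomials in $z$ alone. Therefore
\[
\cP_e(B(\R))=\bigl\langle z^kG_0\ (2k\le\delta),\ \ z^kG_1\ (2k+1\le\delta)\bigr\rangle.
\]
This subspace is cut out by an independent subset of $B(\R)$, and it tends to $V$ as
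$(G_0,G_1)\to(F_0,F_1)$.
\end{proof}

\subsection{Node plans and their lifts}

\begin{definition}\label{def-plan}
A \emph{position} is a triple of integers $(\nu,a,b)$ with
\[
\nu\ge0,\qquad a,b\ge1,\qquad a+b+\lfloor\nu/s\rfloor\le m-6.
\]
It has \emph{sign} $+1$ if $\lfloor\nu/s\rfloor\le h-4$, sign $-1$ if
$\lfloor\nu/s\rfloor\ge h$, and no sign otherwise. A \emph{node plan} is a sequence of
$\delta$ positions $(\nu_i,a_i,b_i)$ which have signs and satisfy
$\nu_1\le\dots\le\nu_\delta$, each equipped with a label in $\{1,\dots,24\}$.
\end{definition}

Let $M_h^\pm$ be $24$ times the number of positions of sign $\pm1$. For
$0\le g\le m-8$, there are $s\binom{m-6-g}2\le sm^2/2$ positions with
$\lfloor\nu/s\rfloor=g$. Hence
\begin{equation}\label{eq-M}
M:=M_m^+=24s\binom{m-5}3\ge4s(m-7)^3,
\end{equation}
\begin{equation}\label{eq-Mh}
M_0^+=0,\qquad 0\le M^+_{h+1}-M^+_h\le12sm^2,\qquad 0\le M-M_h^+-M_h^-\le36sm^2.
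\end{equation}

\begin{proposition}\label{prop-lift}
For small $t>0$, there is an injection from node plans to solutions of $V$. The
solution is totally real if all positions have sign $+1$, and imaginary otherwise. In
particular, $V$ realizes
\[
\Bigl(\frac{(M_h^+)^\delta}{\delta!},\
\frac{(M_h^++M_h^-)^\delta-(M_h^+)^\delta}{\delta!}\Bigr).
\]
\end{proposition}

\begin{proof}
The last claim follows from the others, since sorting $\delta$-tuples of labelled
positions by $\nu$ is at most $\delta!$-to-one.

Fix a node plan, and put
\[
k_i=\nu_i+2i,\qquad l_i=2k_i-i=2\nu_i+3i.
\]
Then $k_{i+1}\ge k_i+2$ and $l_{i+1}\ge l_i+3$. Let $g=\lfloor\nu_i/s\rfloor$. Since
$i\le s$, the four indices $l'=l_i-1,\dots,l_i+2$ satisfy
$g\le\lfloor l'/(2s)\rfloor\le g+3$. So for each of them, $\tau_{l'}$ is the sign of the
$i$-th position, and $m_{l'}\ge a_i+b_i+2$.

We write $F=\sum_ju_jF_j$ and use coordinates $\lambda_1,\dots,\lambda_\delta\in\C^*$ on
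$\PP(V)$ defined by
\[
u_0=1,\qquad u_j=\chi_{l_j}\chi_{l_j+1}\,t^{l_j}\lambda_j\,u_{j-1}.
\]
Fix $i$, and write $l,a,b,\lambda$ for $l_i,a_i,b_i,\lambda_i$. Let $\tau$ be the sign of
the $i$-th position. Its label selects a limit node for $(\tau,l,a,b)$, with some shape
$(\alpha,\beta,\gamma)$. We make the substitution
\begin{equation}\label{eq-rescale}
(x,y,z)\mapsto\bigl((-\tau)^at^{-2a-\alpha}x,\ (-\tau)^bt^{-2b-\beta}y,\
\chi_{l-1}\chi_{l+1}t^{-2l-\gamma}z\bigr).
\end{equation}
We claim that, up to a non-vanishing factor, $F$ becomes $\Phi+O(t^2)$ with
$\xi,\eta,\zeta$ as in \eqref{eq-subst}.

\emph{Step 1: the variable $z$.} The term of $u_jF_j$ containing $z^k$ is a multiple of
$t^{E(j,k)}A_{2k-j}z^k$, where $E(j,k)=l_1+\dots+l_j+\binom{2k-j}2$. Note that
\begin{equation}\label{eq-E}
E(j,k)-E(j-1,k)=2(k_j-k).
\end{equation}
After \eqref{eq-rescale} and division by a common power of $t$, the exponent for
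$k=k_i+p$ is
\[
E'(j,p)=E(j,k_i+p)-E(i,k_i)-(2l+\gamma)p.
\]
Direct computation gives
\[
E'(i,p)=2p^2-(1+\gamma)p,\qquad E'(i-1,p)=2p^2+(1-\gamma)p.
\]
If $j=i+J$ or $j=i-1-J$ with $J\ge1$, then \eqref{eq-E} and $|k_{i\pm q}-k_i|\ge2q$ give
\[
E'(j,p)\ge2p^2-2(J+1)|p|+2J(J+1)\ge\tfrac12(J+1)(3J-1)\ge2.
\]
Thus $E'(j,p)\ge2$ unless $(j,p)$ is one of $(i-1,0)$, $(i,0)$, $(i-1,-1)$, $(i,1)$.
Using $\chi_{l-1}\chi_l\chi_{l+1}\chi_{l+2}=-\tau$, we find that, up to a monomial
factor, $F$ equals
\begin{equation}\label{eq-four}
A_{l+1}+\lambda A_l+t^{1+\gamma}z^{-1}A_{l-1}-\tau t^{1-\gamma}\lambda zA_{l+2}
+t^2\sum_{l'}H_{l'}A_{l'}.
\end{equation}
Here the $H_{l'}$ are real polynomials in $t$, $z^{\pm1}$ and the $\lambda_j^{\pm1}$.

\emph{Step 2: the variables $x$ and $y$.} After \eqref{eq-rescale}, divide all $A_{l'}$
by the same signed monomial, namely the transform of
$(-\tau)^{\lfloor a/2\rfloor+\lfloor b/2\rfloor}t^{a^2+b^2}x^ay^b$. The term indexed by
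$(a+p,b+q)$ then carries $t$ to the power $(p^2-\alpha p)+(q^2-\beta q)\ge0$. So the
last summand of \eqref{eq-four} is $O(t^2)$.

Modulo $t^2$, only the terms with $|p|,|q|\le1$ matter. These are present in each of
$A_{l-1},\dots,A_{l+2}$. The sign contributed by $p=1,0,-1$ is $1,1,-\tau$,
respectively, and likewise for $q$. For an affine function $c$ of one variable, we have
\begin{align*}
c(a)+t\bigl(xc(a+1)-\tau x^{-1}c(a-1)\bigr)
&=\bigl(1+t(x-\tau/x)\bigr)c(\xi)+O(t^2)&&(\alpha=0),\\
c(a)+xc(a+1)&=(1+x)c(\xi)&&(\alpha=1).
\end{align*}
Each $C_{l'}$ is affine in each variable, so we can apply these identities in $x$ and
in $y$. Up to a common unit, we obtain $A_{l'}=C_{l'}(\xi,\eta)+O(t^2)$ for
$l'=l-1,\dots,l+2$. Since $C_{l-1}=C_{l+2}$, the claim follows from \eqref{eq-four}.

\emph{Step 3: lifting.} Write the equations \eqref{eq-system} for $p_i$ in the $i$-th
rescaled coordinates, and divide those belonging to frozen variables by $t$. The
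variables $\lambda_j$ with $j\ne i$ enter only through the error term. So at $t=0$ the
whole system is the product of $\delta$ limit systems, and the chosen limit nodes form a
nondegenerate zero. By the implicit function theorem, this zero persists for small
$t>0$. It stays nondegenerate, and it stays real if all signs are $+1$.

In the original coordinates, $|z(p_i)|$ has order $t^{-2l_i-\gamma_i}$, where $\gamma_i$
is the last entry of the $i$-th shape. Hence $|z(p_1)|<\dots<|z(p_\delta)|$. The nodes
are therefore distinct, and we have a solution of $V$. Moreover, conjugation cannot
exchange two of the nodes. So the solution is imaginary as soon as one $p_i$ is
non-real. By Proposition \ref{prop-24}, this happens whenever a sign is $-1$.

Finally, as $t\to0$, the leading terms of $u_i/u_{i-1}$ and of the coordinates of $p_i$
determine $l_i$, $a_i$, $b_i$ and the $i$-th limit node. There are finitely many node
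plans, so they give distinct solutions for small $t$.
\end{proof}

\section{Asymptotics and lower bounds for counts of real surfaces}\label{sec-asympt}

We first pass from $\cP_e$ to the threefold $X$.

\begin{lemma}\label{lem-long}
There is an integer $c\ge1$, depending only on $(X,L)$ and equal to $1$ for
$(\PP^3,\mathcal O(1))$, with the following property. Let $r\ge1$, $s=r^3L^3$ and
$0\le e\le r^2L^3(d'-cr)$. If an admissible subspace of $\cP_e$ realizes $(N^+,N^-)$,
then so does an admissible subspace of $W_{d'}$ of the same dimension.
\end{lemma}

\begin{proof}
Choose real $f_1,f_2\in W_r$ whose zero sets meet transversally in a connected curve
$\Gamma$ with a real point. Its degree is $\rho=r^2L^3$. By the Koszul complex,
$W_k\to H^0(\Gamma,L^{\otimes k})$ is surjective if
$H^1(X,L^{\otimes(k-r)})=H^2(X,L^{\otimes(k-2r)})=0$. Adjunction and Riemann--Roch give
\[
h^0(\Gamma,L^{\otimes k})\ge\rho\Bigl(k-r-\frac{K_XL^2}{2L^3}\Bigr).
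\]
By Serre vanishing, there is thus a $c$ such that $\dim W_k|_\Gamma>\rho(k-cr)$ for all
$r$ and all $k\ge cr$. On $\PP^3$, the two cohomology groups always vanish and
$K_XL^2<0$, so $c=1$ works.

A linear series on $\Gamma$ has finitely many inflection points. Hence there is
$o\in\Gamma(\R)$ such that, for $cr\le k\le d'$, every integer from $0$ to $\rho(k-cr)$
is the order at $o$ of an element of $W_k|_\Gamma$. Trivialize $L$ near $o$ by a real
section, and take real local coordinates $x=f_1$, $y=f_2$, $z$ centred at $o$.

Let $W^\eps$ be the space of functions $f(\eps^{e+1}x,\eps^{e+1}y,\eps z)$ with
$f\in W_{d'}$. As $\eps\to0$, it converges to the space $W^0$ of polynomials spanned by
the initial forms of elements of $W_{d'}$ for the weights $(e+1,e+1,1)$. To see this,
use a basis adapted to the filtration by weighted order.

Let $x^ay^bz^j\in\cP_e$ and put $k=d'-r(a+b)$. Then
$0\le j\le e-s(a+b)\le\rho(k-cr)$. So some $g\in W_k$ has order $j$ on $\Gamma$ at $o$.
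Since $j\le e$, the initial form of $f_1^af_2^bg$ is a non-zero multiple of $x^ay^bz^j$.
Thus $\cP_e\subset W^0$.

We claim that $\cP_e$ is admissible in $W^0$. Let $W'\supsetneq\cP_e$ be any real space
of polynomials, and let $e'>e$ be the largest degree occurring in it for the weights
$(s,s,1)$. Choose $q\in\R^3$ at which the degree $e'$ part of some element of $W'$ does
not vanish. As $T\to\infty$, the hyperplane of $W'$ defined by the point
$(T^sq_1,T^sq_2,Tq_3)$ converges to a hyperplane containing $\cP_e$. The claim follows
by induction on $\dim W'$ and Lemma \ref{lem-admissible}(2).

An admissible subspace of $\cP_e$ is therefore admissible in $W^0$. We conclude by Lemma
\ref{lem-admissible}(1) and the openness of realizing $(N^+,N^-)$.
\end{proof}

\begin{theorem}\label{thm-threefold}
Let $c$ be as in Lemma \ref{lem-long}, let $\delta\ge1$, and put
$r=\lceil\delta^{1/3}\rceil$. If $d>(c+9)r$, then
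\[
\frac1{\delta!}\Bigl(4L^3\bigl(d-(c+9)r\bigr)^3\Bigr)^\delta
\le R^X_\delta(d)\le N^X_{\delta,\C}(d)\le\binom D\delta,
\]
where $D=4L^3d^3+O(d^2)$ is as in \eqref{eq-D}.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{lem-upper}. Put $s=r^3L^3\ge\delta$ and
$m=\lfloor(d-1)/r\rfloor-c-1$. Then $m-7\ge d/r-(c+9)>0$, and
\[
e=ms+\lfloor\delta/2\rfloor\le(m+1)s\le r^2L^3(d-1-cr).
\]
Take $h=m$ in Construction \ref{const}. By Propositions \ref{prop-curve} and
\ref{prop-lift}, an admissible subspace of $\cP_e$ realizes $(M^\delta/\delta!,0)$. By
Lemma \ref{lem-long}, so does an admissible subspace of $W_{d-1}$. Proposition
\ref{prop-transfer}(2) now gives $R^X_\delta(d)\ge M^\delta/\delta!$. Finally,
\eqref{eq-M} gives $M\ge4L^3(d-(c+9)r)^3$.
\end{proof}

For $X=\PP^3$ we have $c=1$, and this is Theorem \ref{thm-main}.

\begin{proof}[Proof of Corollary \ref{cor-main}]
If $\delta=o(d^3)$, then $r=\lceil\delta^{1/3}\rceil=o(d)$, and the asymptotic formulas
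in (1) follow from Theorem \ref{thm-main}. Conversely, Lemma \ref{lem-upper} gives
\[
\bigl(\delta!\,R_\delta(d)\bigr)^{1/\delta}\le
\bigl(\delta!\,N_{\delta,\C}(d)\bigr)^{1/\delta}\le D\exp\Bigl(-\frac{\delta-1}{2D}\Bigr),
\qquad D=4(d-1)^3.
\]
So either formula forces $\delta=o(d^3)$. For (2), Theorem \ref{thm-main} gives
$R_\delta(d)/N_{\delta,\C}(d)\ge(1-10r/d)^{3\delta}\ge1-30r\delta/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-whole}]
Proposition \ref{prop-planes} gives $R_\delta(d)\ge2^\delta$. Put
$T=(4d^3)^\delta/\delta!\ge N_{\delta,\C}(d)$, and note that
$r=\lceil\delta^{1/3}\rceil\le2\delta^{1/3}$.

Suppose first that $d\ge20r$. Theorem \ref{thm-main} and the inequality
$1-x\ge\exp(-2x)$ for $0\le x\le\frac12$ give
\[
R_\delta(d)\ge T(1-10r/d)^{3\delta}\ge T\exp(-120\,\delta^{4/3}/d).
\]
Also $R_\delta(d)\ge T/8^\delta\ge T^{1/2}$, because
$T\ge(4d^3/\delta)^\delta\ge64^\delta$.

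Now suppose that $d<20r$, so that $d<40\delta^{1/3}$. Since
$\delta!\ge(\delta/3)^\delta$, we have $T\le(12\cdot40^3)^\delta\le2^{20\delta}$. Hence
$R_\delta(d)\ge2^\delta\ge T^{1/20}$. Moreover $\log T\le14\delta\le560\,\delta^{4/3}/d$, so
the first inequality follows from $R_\delta(d)\ge1$.
\end{proof}

Finally, we vary $h$ in order to describe the range of the real count.

\begin{theorem}\label{thm-ratio}
There is a constant $c'$, depending only on $(X,L)$, with the following property. For
$d,\delta$ as in Theorem \ref{thm-threefold} and every $\theta\in[0,1]$, there is a
generic real configuration $\bw$ such that
\[
\left|\frac{N^X_{\delta,\R}(d,\bw)}{N^X_{\delta,\C}(d)}-\theta\right|
\le c'\,\frac{\delta^{4/3}}d.
\]
\end{theorem}

\begin{proof}
We may assume that $d$ is large. Take $r,s,m$ as in the proof of Theorem
\ref{thm-threefold}. That proof shows $M^\delta/\delta!\le\binom D\delta$, so $M\le D$. For
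$0\le h\le m$, put $x_h=M_h^+/D$ and $y_h=(M_h^++M_h^-)/D$. Both numbers lie in $[0,1]$.

Repeat that proof with the given $h$. Since $N^X_{\delta,\C}(d)\le D^\delta/\delta!$,
the two counts in Proposition \ref{prop-lift} give a configuration $\bw_h$ with
\[
x_h^\delta\le\frac{N^X_{\delta,\R}(d,\bw_h)}{N^X_{\delta,\C}(d)}
\le1-(y_h^\delta-x_h^\delta).
\]
We have $sm^2/D=O(r/d)$ and $M/D=1-O(r/d)$. By \eqref{eq-Mh}, $y_h=1-O(r/d)$, and $x_h$
increases from $0$ to $1-O(r/d)$ in steps of size $O(r/d)$. On $[0,1]$ we have
$|x^\delta-y^\delta|\le\delta|x-y|$. Hence $1-y_h^\delta=O(\delta r/d)$ for all $h$, and
$|x_h^\delta-\theta|=O(\delta r/d)$ for some $h$.
\end{proof}

\end{document}
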